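\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{A quadratic lower bound for information-theoretic garbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{garbling scheme} for a function $f : \B^n \to \B$ assigns two random
keys to each input bit, in such a way that the keys selected by an input $x$
reveal $f(x)$ and nothing more. Ball, Holmgren, Ishai, Liu and Malkin used
Ne\v{c}iporuk's method to find functions that need keys of total length
$\Omega(n^2/\log n)$. That method can go no further, and no function, explicit
or otherwise, was known to need more.

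We show that almost every function needs keys of total length $(1/3-o(1))n^2$.
This holds for all constant errors for which the problem is non-trivial. More
generally, almost every function of $k$ inputs of $m$ bits each needs
$(1/3-o(1))k^2m$ bits in the private simultaneous messages model.
\end{abstract}

\section{Introduction}

Suppose that $k \ge 2$ parties hold inputs $x_1, \ldots, x_k \in \B^m$. Put
$n = km$, and let $f$ be a Boolean function of the $n$-bit string
$x = (x_1, \ldots, x_k)$. In a \emph{protocol} for $f$, the parties share a
random string $r$, drawn from some distribution on a finite set. Party $i$
sends a single message $M_i(r,x_i) \in \B^{\ell_i}$ to a referee, who does not
see $r$. The referee also receives an \emph{offline message} $M_0(r)$, of any
length. He outputs a bit by applying a function $D$ to the \emph{transcript}
\[ T(r,x) = (M_0(r), M_1(r,x_1), \ldots, M_k(r,x_k)). \]
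The \emph{size} of the protocol is $\ell_1 + \cdots + \ell_k$. The offline
message is free, and there are no computational restrictions on anyone.

We say the protocol has \emph{errors} $(\eps,\delta)$ if there are
distributions $\mu_0$, $\mu_1$ on tuples of messages such that, for every input
$x$,
\begin{itemize}
\item $D(T(r,x)) \ne f(x)$ with probability at most $\eps$, and
\item the law of $T(r,x)$ is within total variation distance $\delta$ of
$\mu_{f(x)}$.
\end{itemize}
It is \emph{perfect} if $\eps = \delta = 0$. This is the \emph{private
simultaneous messages} model of Feige, Kilian and Naor \cite{fkn} and Ishai and
Kushilevitz \cite{ik}. When $m = 1$, so that $k = n$, a protocol is called a
\emph{garbling scheme} or a \emph{decomposable randomised encoding}, and the
two possible messages of a party are its \emph{keys}.

Every function has a perfect protocol, although the general constructions in
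\cite{fkn,bkn} have exponential size. Lower bounds are scarce even for random
functions. The reason is that the usual counting argument fails: as soon as the
size exceeds $n$, there are more possible referees than there are functions.

Ball, Holmgren, Ishai, Liu and Malkin \cite{bhilm} proved the first superlinear
lower bound for garbling schemes. Using the method of Ne\v{c}iporuk
\cite{nec}, they showed that many explicit functions need size
$\Omega(n^2/\log n)$. Ball and Randolph \cite{br} extended this to a bound of
$\Omega(k^2m/\log(km))$ for general protocols, provided that
$k = \omega(\log m)$. To our knowledge, it has remained open whether any
function at all needs garbling schemes of size $\omega(n^2/\log n)$.

We show that almost every function does. For any constants $\eps$, $\delta$
with $2\eps + \delta < 1$, almost every function needs garbling schemes of size
at least
\[ n^2/3 - O(n^{3/2}). \]
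The condition on the errors cannot be weakened. For general $k$ and $m$ we
obtain the bound $(1/3-o(1))k^2m$, which removes both the logarithm and the
restriction on $k$ from the bound of Ball and Randolph. Unlike the earlier
bounds, ours are not for explicit functions. They also leave open the much
stronger possibility of a superpolynomial lower bound, which is discussed by
Applebaum and Nir \cite{an}.

For two parties we get nothing new. There a lower bound of $3m - O(\log m)$ was
proved by Applebaum, Holenstein, Mishra and Shayevitz \cite{ahms}, who repaired
an argument from \cite{fkn}. In the related setting of secret sharing,
Williamson \cite{williamson} recently improved the $\Omega(n^2/\log n)$ bound
of Csirmaz \cite{csirmaz} to $\Omega(n^2)$. We make no use of these results.

Our proof starts, like those in \cite{bhilm,br}, by using privacy to make many
different inputs produce the same messages. We then observe that a small part
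of the referee's function serves as a universal hypergraph for exponentially
many pieces of $f$ at once. The counting that rules this out is modelled on the
disproof of the implicit graph conjecture by Hatami and Hatami \cite{hh}.
Compression of a random function was also used, in a different way, by
Applebaum, Arkis, Raykov and Vasudevan \cite{aarv} for conditional disclosure
of secrets.

Section 2 contains the one consequence of privacy that we need. In Section 3 we
treat a special case, where the idea can be seen in terms of graphs. The
general argument is in Section 4, and the lower bounds are deduced from it in
Section 5. We end with some open questions in Section 6.

\section{Initial remarks}

Logarithms are to base 2, and binary strings are added coordinatewise modulo 2.
We regard $D$ as defined on all tuples of messages of the right lengths,
whether or not they occur as transcripts. A statement holds for \emph{almost
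every} $f$ if the proportion of exceptions tends to 0 as $n \to \infty$,
uniformly in $k$ and $m$.

We call $1 - 2\eps - \delta$ the \emph{advantage} of a protocol with errors
$(\eps,\delta)$. Every function has protocols of size $n$ with advantage 0.
Indeed, let the parties send their inputs with probability $\delta$, and
otherwise send zeros. The offline message says which case occurred, and in the
second case it supplies a random bit for the referee to output. This has errors
$((1-\delta)/2, \delta)$. So we will assume that the advantage is positive.

Privacy enters our proofs only through the following lemma. It says that we can
run the protocol once on every input and see essentially just two transcripts.

\begin{lem}\label{couple}
Given a protocol for $f$ with errors $(\eps,\delta)$, there are jointly
distributed random variables $Z_0$, $Z_1$ and $r_x$ ($x \in \B^n$) such that,
for every $x$, the variable $r_x$ has the same law as $r$ and
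\[ \Pr[T(r_x,x) \ne Z_{f(x)}] \le \delta. \]
\end{lem}

\begin{proof}
Fix $x$. There is a pair $(W,Z)$ such that $W$ has the law of $T(r,x)$, $Z$ has
law $\mu_{f(x)}$, and $\Pr[W \ne Z] \le \delta$. Given $(W,Z)$, draw $r_x$ from
the law of $r$ conditioned on $T(r,x) = W$. This defines a joint law for
$(r_x,Z)$.

Now draw $Z_0$ from $\mu_0$ and $Z_1$ from $\mu_1$. Then, for each $x$, draw
$r_x$ from its conditional law given $Z = Z_{f(x)}$. Each pair
$(r_x,Z_{f(x)})$ has the joint law just constructed.
\end{proof}

In the perfect case we may fix one outcome. This gives tuples $z_0$, $z_1$ and
strings $r_x$ with $T(r_x,x) = z_{f(x)}$ for all $x$.

It is worth recalling how the bound of \cite{bhilm} follows for perfect
garbling schemes. Take a set $S$ of parties, and an input $x$ that vanishes on
$S$. The subfunction obtained from $x$ by letting the bits in $S$ vary is
determined by $f(x)$ and the keys $M_i(r_x,1)$ for $i \in S$. Thus
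$1 + \sum_{i \in S} \ell_i$ is at least the logarithm of the number of
subfunctions on $S$. For suitable $f$, this logarithm is $\Omega(n)$ on each of
$\Omega(n/\log n)$ disjoint sets $S$.

On the other hand, the logarithm is never more than $\min(n, 2^{|S|})$, which
is $O(|S|\,n/\log n)$. So counting subfunctions cannot give more than
$O(n^2/\log n)$ in total. To do better, we will use sets $S$ of bounded size.
One such set tells us almost nothing, but each key belongs to a great many of
them.

\section{A special case}

Here we consider only perfect garbling schemes, and only the length of the
longest key. Nothing later depends on this section, but it contains the main
idea.

\begin{prop}\label{graphs}
For almost every $f$, every perfect garbling scheme for $f$ has a key of length
greater than $n/2 - 3\log n$.
\end{prop}

\begin{proof}
Let $n$ be large, and put $\ell = \lfloor n/2 - 3\log n \rfloor$. Greedily
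choose a set $X \subseteq \B^n$ of at least $2^n/n^4$ points with pairwise
Hamming distances at least 5. For $x \in X$, let $G_x$ be the graph on
$\{1, \ldots, n\}$ in which $ij$ is an edge iff $f(x+e_i+e_j) = 1$, where $e_i$
is the $i$th unit vector. The points $x+e_i+e_j$ are all distinct. So if $f$ is
uniformly random, then the $G_x$ are independent uniformly random graphs.

Suppose that $f$ has a perfect garbling scheme with keys of length at most
$\ell$. By padding, we may assume that they all have length exactly $\ell$. Fix
$z_0$, $z_1$ and the $r_x$ as in Section 2. Define a graph $H$ on
$\B \times \{1, \ldots, n\} \times \B^\ell$ as follows. For $i \ne j$, join
$(c,i,w)$ to $(c,j,w')$ if $D$ outputs 1 on the tuple obtained from $z_c$ by
replacing the $i$th message with $w$ and the $j$th with $w'$. There are no
other edges. For each $x \in X$, the map
\[ i \mapsto (f(x),\ i,\ M_i(r_x,x_i+1)) \]
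embeds $G_x$ as an induced subgraph of $H$, because the tuple that decides
whether the images of $i$ and $j$ are adjacent is $T(r_x, x+e_i+e_j)$.

We can specify $H$ with $n^2 4^\ell \le |X|$ bits, and each embedding with
$n\ell+1$ bits. Hence at most $2^{|X|(n\ell+2)}$ families $(G_x)_{x \in X}$
arise in this way, out of $2^{|X|\binom n2}$. Since
$n\ell + 2 \le \binom n2 - 1$, the proportion of $f$ that have such a scheme is
at most $2^{-|X|}$.
\end{proof}

Note that the referee's function may have a table of size $2^{n\ell}$ or more,
of which we wrote down at most $n^24^\ell$ entries. This is what makes counting
possible.

\section{Describing a function by its keys}

We now return to general protocols, with errors and with messages of unequal
lengths. We will work inside a set of $t$ parties whose messages are short, and
change the inputs of $d$ of them at a time.

Fix integers $2 \le d \le t \le k$ and $1 \le b \le m$, and a set $L$ of $t$
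parties. Let $A$ be the set of non-zero strings in $\B^m$ that are supported on
the first $b$ coordinates, and put $a = |A| = 2^b-1$. Let $X$ be the set of
inputs $x$ such that the first $b$ bits of $x_i$ are zero for every $i \in L$.

A \emph{move} is a pair $(S,u)$, where $S$ is a $d$-element subset of $L$ and
$u = (u_i)_{i \in S} \in A^S$. For $x \in X$, we write $x+u$ for the input
obtained by adding $u_i$ to $x_i$ for each $i \in S$. Let $Y$ be the set of all
inputs of this form. We can read off $x$, $S$ and $u$ from $x+u$, so
\[ |X| = 2^{n-tb} \quad\text{and}\quad |Y| = \binom td a^d\,|X|. \]

Given lengths $(\ell_i)_{i \in L}$, a \emph{description} consists of
\begin{itemize}
\item a \emph{table} $H_{c,S} : \prod_{i \in S} \B^{\ell_i} \to \{-1,1\}$ for
each $c \in \B$ and each $d$-element set $S \subseteq L$,
\item a \emph{flag} $c(x) \in \{0,1,*\}$ for each $x \in X$, and
\item a \emph{label} $w(x,i,v) \in \B^{\ell_i}$ for each $x \in X$, $i \in L$
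and $v \in A$.
\end{itemize}
A description defines a function $g : Y \to \{-1,0,1\}$. For $x \in X$ and a
move $(S,u)$, we set $g(x+u) = 0$ if $c(x) = *$, and otherwise
\[ g(x+u) = H_{c(x),S}\bigl((w(x,i,u_i))_{i \in S}\bigr). \]
The \emph{correlation} of the description with $f$ is
$|Y|^{-1}\sum_{y \in Y} g(y)(-1)^{f(y)}$.

\begin{lem}\label{describe}
If $f$ has a protocol with message lengths $\ell_1, \ldots, \ell_k$ and
advantage at least $\gamma$, then some description with lengths
$(\ell_i)_{i \in L}$ has correlation at least $\gamma$ with $f$.
\end{lem}

\begin{proof}
Let the errors be $(\eps,\delta)$, and take $Z_0$, $Z_1$ and the $r_x$ from
Lemma \ref{couple}. We use them to build a random description.

Write $Z_c[S \leftarrow w]$ for the tuple obtained from $Z_c$ by replacing the
messages of the parties in $S$ with the entries of $w$. Set
\[ H_{c,S}(w) = (-1)^{D(Z_c[S \leftarrow w])}
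\quad\text{and}\quad w(x,i,v) = M_i(r_x,x_i+v). \]
Set $c(x) = f(x)$ if $T(r_x,x) = Z_{f(x)}$, and $c(x) = *$ if not.

Consider $y = x+u$, where $x \in X$ and $(S,u)$ is a move. The transcript
$T(r_x,y)$ is obtained from $T(r_x,x)$ by replacing the message of each
$i \in S$ with $w(x,i,u_i)$. So whenever $c(x) \ne *$, we have
$g(y) = (-1)^{D(T(r_x,y))}$. It follows that, in every outcome,
\[ g(y)(-1)^{f(y)} \ge 1 - \mathbf 1[c(x) = *]
   - 2 \cdot \mathbf 1[D(T(r_x,y)) \ne f(y)]. \]
The first indicator has expectation at most $\delta$, by Lemma \ref{couple}.
The second has expectation at most $\eps$, since $r_x$ has the same law as $r$.
Averaging over $y$, the expected correlation is at least
$1 - \delta - 2\eps \ge \gamma$, so some outcome attains this.
\end{proof}

Descriptions are economical in two ways: each table is shared by all of $X$,
and each label is shared by many moves. The next lemma turns this into a lower
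bound. Its hypothesis \eqref{cond} pays for the labels, and the choice of
$\lambda$ pays for the tables.

\begin{lem}\label{count}
Let $0 < \gamma \le 1$, and suppose that $tb \le n/2$ and
\begin{equation}\label{cond}
\gamma^2 \binom td a^d \ge 4\,t\,a\,n.
\end{equation}
Put $\lambda = n - tb - 3 - 2\log(1/\gamma)$. Then all but a proportion
$(2n)^n \exp(-2^{n/2})$ of the functions $f$ have the following property. In
every protocol for $f$ with advantage at least $\gamma$, every set of $t$
parties contains $d$ parties whose messages have total length greater than
$\lambda$.
\end{lem}

\begin{proof}
Fix a set $L$ of $t$ parties, and lengths $(\ell_i)_{i \in L}$ such that
$\sum_{i \in S} \ell_i \le \lambda$ for every $d$-element set $S \subseteq L$.
Each $\ell_i$ is an integer with $0 \le \ell_i \le \lambda \le n-3$, so there
are at most $2^k n^t \le (2n)^n$ ways to make these choices. By Lemma
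\ref{describe}, it is enough to show that, for each of them, a uniformly random
$f$ has correlation at least $\gamma$ with some description with probability at
most $\exp(-2^{n/2})$.

The number of bits needed to specify the tables is at most
\[ 2\binom td 2^\lambda = \frac{\gamma^2}{4}\binom td |X|
   \le \frac{\gamma^2}{4}|Y|. \]
By \eqref{cond}, the number needed for the flags and labels is at most
\[ (2 + t\,a\,\lambda)|X| \le t\,a\,n\,|X| \le \frac{\gamma^2}{4}|Y|. \]
So there are at most $2^{\gamma^2|Y|/2}$ descriptions.

For a fixed description, the terms $g(y)(-1)^{f(y)}$ with $y \in Y$ are
independent, have mean 0, and lie in $[-1,1]$. By Hoeffding's inequality, their
sum is at least $\gamma|Y|$ with probability at most $\exp(-\gamma^2|Y|/2)$.
The probability that some description has correlation at least $\gamma$ is
therefore at most
\[ \exp\bigl(-(1-\ln 2)\gamma^2|Y|/2\bigr) \le \exp(-\gamma^2|Y|/7). \]
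Finally, \eqref{cond} and $tb \le n/2$ give
$\gamma^2|Y| \ge 4\,t\,a\,n\,|X| \ge 8 \cdot 2^{n/2}$, which completes the
proof.
\end{proof}

\section{Lower bounds}

All that is left is to choose $d$, $t$ and $b$. Throughout this section
$\gamma \in (0,1]$ is fixed, and implied constants may depend on $\gamma$ and
$d$.

\begin{cor}\label{most}
Fix $d \ge 3$. For almost every $f$, in every protocol for $f$ with advantage
at least $\gamma$, all but $O(n^{1/(d-1)})$ of the parties send at least
$n/d - O(n^{1/(d-1)})$ bits.
\end{cor}

\begin{proof}
Take $b = 1$, so that $a = 1$, and
$t = \lceil (4d^d n/\gamma^2)^{1/(d-1)} \rceil$. If $k < t$ there is nothing to
prove. Otherwise $d \le t \le k$, and $t \le n/2$ when $n$ is large. Also
\[ \gamma^2\binom td \ge \gamma^2 (t/d)^d \ge 4tn, \]
so Lemma \ref{count} applies, with $\lambda = n - t - O(1)$. It shows that
fewer than $t$ parties have messages of length at most $\lambda/d$.
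\end{proof}

Taking $d = 3$ and $m = 1$ gives our main result.

\begin{cor}\label{garble}
For almost every $f : \B^n \to \B$, every garbling scheme for $f$ with
advantage at least $\gamma$ has size at least $n^2/3 - O(n^{3/2})$.
\end{cor}

\begin{proof}
By Corollary \ref{most}, there are $n - O(\sqrt n)$ parties whose keys have
length at least $n/3 - O(\sqrt n)$.
\end{proof}

Corollary \ref{most} is empty when there are only a few parties. In that case,
however, the inputs are long, and two parties already have enough moves between
them.

\begin{cor}\label{pairs}
Suppose that $m \ge \log(9n/\gamma^2)$. For almost every $f$, in every protocol
for $f$ with advantage at least $\gamma$, any two distinct parties $i$ and $j$
satisfy
\[ \ell_i + \ell_j \ge n - 2\log n - O(1). \]
In particular, the protocol has size at least $(1/2-o(1))k^2m$.
\end{cor}

\begin{proof}
Take $d = t = 2$ and $b = \lceil \log(9n/\gamma^2) \rceil \le m$. Then
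$a \ge 8n/\gamma^2$, which is exactly \eqref{cond}, and $tb \le n/2$ when $n$
is large. Lemma \ref{count} gives the first claim. Averaging it over all pairs
shows that the size is at least $k(n - 2\log n - O(1))/2$, and $kn = k^2m$.
\end{proof}

Between them, Corollaries \ref{most} and \ref{pairs} cover all values of $k$
and $m$.

\begin{cor}\label{all}
Let $k \ge 2$ and $m \ge 1$. For almost every $f$, every protocol for $f$ with
advantage at least $\gamma$ has size at least $(1/3-o(1))k^2m$, where the
$o(1)$ term tends to 0 as $km \to \infty$.
\end{cor}

\begin{proof}
If $m \ge \log(9n/\gamma^2)$, use Corollary \ref{pairs}. If not, then
$k = \Omega(n/\log n)$, and so $\sqrt n = o(k)$. Corollary \ref{most} with
$d = 3$ now gives $(1-o(1))k$ parties that each send $(1/3-o(1))n$ bits.
\end{proof}

One might hope to show that \emph{every} party sends $\Omega(n)$ bits. This is
false, so the pairs in Corollary \ref{pairs} cannot be replaced by single
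parties. The construction below is essentially the two-party protocol of
\cite{fkn}.

\begin{prop}\label{short}
Every $f$ has a perfect protocol with $\ell_1 = m+1$.
\end{prop}

\begin{proof}
The shared string contains a shift $\sigma \in \B^m$ and a bit $p_v$ for each
$v \in \B^m$, all uniform and independent. Put
$c_v = f(v+\sigma, x_2, \ldots, x_k) + p_v$. If we count $\sigma$ and $p_v$ as
part of the input of party 2, then $c_v$ is a function of the inputs of parties
$2, \ldots, k$. For each $v$, these parties run a perfect protocol for $c_v$,
using fresh shared randomness. (If $k = 2$, party 2 simply sends $c_v$.) Party
1 sends $u = x_1+\sigma$ and $p_u$, and the referee outputs $c_u + p_u = f(x)$.

The tuple $(u, p_u, (c_v)_v)$ is uniformly distributed subject to
$c_u + p_u = f(x)$. Given $\sigma$ and all the $p_v$, the law of the remaining
messages depends only on $(c_v)_v$. So the law of the transcript depends only
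on $f(x)$.
\end{proof}

\section{Open questions}

The obvious question is whether some function needs garbling schemes of size
$\omega(n^2)$. Lemma \ref{describe} alone cannot show this. Once the labels
have $n$ bits, each of them can simply record $x$, and then every function has
a description with correlation 1. Ball et al.\ \cite{bhilm} also give a
candidate pseudorandom function whose security would rule out a natural proof
of a superquadratic bound.

We do not know whether the constant $1/3$ in Corollary \ref{garble} can be
raised to $1/2$, as Proposition \ref{graphs} and Corollary \ref{pairs} might
suggest.

Finally, is there an explicit function that needs size $\omega(n^2/\log n)$? By
Kilian's construction \cite{kilian}, a permutation branching program of width 5
and length $s$ gives a perfect garbling scheme of size $O(s)$. An explicit
version of Corollary \ref{garble} would therefore give a quadratic lower bound
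on the length of such programs.

\begin{thebibliography}{99}

\bibitem{aarv}
B.~Applebaum, B.~Arkis, P.~Raykov and P.~N.~Vasudevan.
Conditional disclosure of secrets: amplification, closure, amortization,
lower-bounds, and separations. CRYPTO 2017.

\bibitem{ahms}
B.~Applebaum, T.~Holenstein, M.~Mishra and O.~Shayevitz.
The communication complexity of private simultaneous messages, revisited.
\emph{Journal of Cryptology} 33 (2020).

\bibitem{an}
B.~Applebaum and O.~Nir.
Advisor-verifier-prover games and the hardness of information theoretic
cryptography. FOCS 2023.

\bibitem{bhilm}
M.~Ball, J.~Holmgren, Y.~Ishai, T.~Liu and T.~Malkin.
On the complexity of decomposable randomized encodings, or: how friendly can a
garbling-friendly PRF be? ITCS 2020, 86:1--86:22.

\bibitem{br}
M.~Ball and T.~Randolph.
A note on the complexity of private simultaneous messages with many parties.
ITC 2022, 7:1--7:12.

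\bibitem{bkn}
A.~Beimel, E.~Kushilevitz and P.~Nissim.
The complexity of multiparty PSM protocols and related models. EUROCRYPT 2018.

\bibitem{csirmaz}
L.~Csirmaz.
The dealer's random bits in perfect secret sharing schemes.
\emph{Studia Sci. Math. Hungar.} 32 (1996).

\bibitem{fkn}
U.~Feige, J.~Kilian and M.~Naor.
A minimal model for secure computation. STOC 1994.

\bibitem{hh}
H.~Hatami and P.~Hatami.
The implicit graph conjecture is false. FOCS 2022.

\bibitem{ik}
Y.~Ishai and E.~Kushilevitz.
Private simultaneous messages protocols with applications. ISTCS 1997.

\bibitem{kilian}
J.~Kilian.
Founding cryptography on oblivious transfer. STOC 1988.

\bibitem{nec}
E.~I.~Ne\v{c}iporuk.
On a Boolean function. \emph{Dokl. Akad. Nauk SSSR} 169 (1966).

\bibitem{williamson}
C.~Williamson.
Secret sharing at the Shannon ceiling. arXiv:2608.17047, 2026.

\end{thebibliography}

\end{document}
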